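\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\TRI}{\bigtriangleup}

\begin{document}

\title{On the leading constant of the edge-length ratio of $2$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The largest planar edge-length ratio $R(n)$ of an $n$-vertex $2$-tree is known to be $\Theta(\log n)$, and the known bounds put the coefficient of $\log_2 n$ between $0.075$ and $5$. We prove that $R(n)/\log_2 n$ converges and that its limit lies between $\frac12$ and $0.69$. For $2$-trees of depth $d$ we determine the worst ratio asymptotically: it is $d-O(\log d)$. We also answer a question of Bla\v{z}ej, Fiala and Liotta by showing that their upper bound of $4$ on the local edge-length ratio of $2$-trees is optimal.
\end{abstract}

\section{Introduction}

Uniform edge length is a classical goal of graph drawing~\cite{DETT}. Deciding whether a planar straight-line drawing can achieve it exactly is NP-hard~\cite{EW}, and it is natural to ask instead for a small ratio between the longest and the shortest edge~\cite{HKKR}. Outerplanar graphs can be drawn with ratio below $2$~\cite{LLL}, whereas some $n$-vertex planar graphs need ratio $\Omega(n)$~\cite{BF}.

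Let $R(n)$ be the largest edge-length ratio of an $n$-vertex $2$-tree. Bla\v{z}ej, Fiala and Liotta~\cite{BFL} proved that $R(n)$ is unbounded. They force ratio $r$ with a $2$-tree of depth $4r+O(\log r)$ on $10^{4r+O(\log r)}$ vertices, so $R(n)\ge(0.075-o(1))\log_2 n$. The upper bound $O(n^{0.695})$ of Borrazzo and Frati~\cite{BF} was lowered to $O(\sqrt n)$ by Bekos et al.~\cite{Bekos}. Recently Sabaei, Emami and Tousinejad~\cite{SET} lowered it to $4+5\lfloor\log_2(2n-3)\rfloor$. This settles the order of growth and leaves a factor of about $66$ between the two bounds.

We improve both bounds, to
\[
\tfrac12\log_2 n-O(\log\log n)\ \le\ R(n)\ \le\ \log_{1+\sqrt3}n+2 ,
\]
which reduces that factor to $1.38$. We further prove that $R(n)=(c+o(1))\log_2 n$ for a constant $c$. We do not determine the value of $c$. When size is measured by depth, our two bounds do have the same leading term.

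If only adjacent edges are compared, every $2$-tree can be drawn with ratio arbitrarily close to $4$ or less~\cite{BFL}. No constant suffices for planar $3$-trees~\cite{DDLMMW}. Whether $4$ is the right value for $2$-trees was left open in~\cite{BFL}. We prove that it is.

Section~\ref{se:preli} fixes the terminology. Section~\ref{se:global} treats the edge-length ratio and Section~\ref{se:local} its local variant. Section~\ref{se:open} lists what remains open.

\section{Preliminaries}\label{se:preli}

All drawings are planar and straight-line. We write $|G|$ for the number of vertices of $G$, $|uv|$ for the length of a segment, and $x(v)$ for the abscissa of a point. The \emph{edge-length ratio} $\rho(G)$ is the infimum, over the drawings of $G$, of the length of the longest edge divided by that of the shortest. It does not increase on passing to a subgraph, so $R$ is nondecreasing.

A \emph{$2$-tree} is grown from a \emph{root} edge by repeatedly joining a new vertex $w$ to both ends of an existing edge $uv$. We call $w$ an \emph{apex} of $uv$, the edge $uv$ its \emph{base}, and $uw,vw$ its \emph{side edges}. The root has \emph{generation} $0$, and the generation of a side edge exceeds that of the base by one. The \emph{depth} is the largest generation. To \emph{glue} a $2$-tree to an edge is to identify its root with that edge.

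The \emph{descendants} of $w$ are $w$ itself and the descendants of the apexes of its side edges. They induce a connected graph, and their number is the \emph{size} of $w$. Two vertices are \emph{comparable} if one descends from the other. Incomparable vertices have no common descendant. The \emph{branch} $B_w$ is the $2$-tree induced by the descendants of $w$ and the ends of its base, rooted at the base. For an edge $e$, let $G_e$ be the union of $e$ and the branches of its apexes. \emph{Colors} always refer to a fixed proper $3$-coloring.

\begin{definition}
The \emph{extent} of a segment $uv$ is $\|uv\|=|x(u)-x(v)|$. A drawing is \emph{flat} if every edge has extent at least $1$. The \emph{width} of a drawing is the largest difference of two abscissae in it, and $\omega(G)$ is the infimum width of a flat drawing of $G$.
\end{definition}

Shrinking a flat drawing vertically, as in~\cite{BF,SET}, shows that $\rho(G)\le\omega(G)$.

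Apexes of $pq$ drawn on the same side of the line $pq$ are \emph{nested}: they can be listed as $z_1,z_2,\dots$ so that $z_{i+1}$ is inside $\TRI pqz_i$. Among $2k-1$ apexes, $k$ are therefore nested. This is also the starting point of~\cite{BFL}, and we use it in two forms.

\begin{lemma}\label{lem:sandwich}
Let $z_1,z_2,z_3$ be nested apexes of $pq$, and let $t$ be an apex of $qz_2$. Then $t$ lies inside $\TRI pqz_1$ and in the convex angle $\angle z_1qz_3$.
\end{lemma}

\begin{proof}
The vertex $z_2$ is inside $\TRI pqz_1$ and outside $\TRI pqz_3$. By planarity the same holds for $t$, and for all of the edge $qt$ except $q$. Near $q$, the region between the two triangles is the angle $\angle z_1qz_3$. \qed
\end{proof}

For a $2$-tree $K$, let $K^+$ consist of a root $pq$ with three apexes $t_1,t_2,t_3$ and a copy of $K$ glued to each edge $pt_i$.

\begin{lemma}\label{lem:cage}
In every drawing of $K^+$, some triangle $\TRI pqt_i$ contains a copy of $K$.
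\end{lemma}

\begin{proof}
Two of the apexes are nested, say $t_2$ is inside $\TRI pqt_1$. The copy of $K$ on $pt_2$ avoids $q$ and $t_1$, and it stays connected when $p$ is deleted. Hence it lies in that triangle. \qed
\end{proof}

\section{Edge-length ratio of $2$-trees}\label{se:global}

Put $\beta=1+\sqrt3$, so that $\beta^2=2\beta+2$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
There is a constant $c$ with $\frac12\le c\le 1/\log_2\beta<0.69$ such that
\[
(c-o(1))\log_2 n\ \le\ R(n)\ \le\ c\log_2 n+7 .
\]
Moreover, $\frac12\log_2 n-O(\log\log n)\le R(n)\le\log_\beta n+2$.
\end{theorem}

We first show that it suffices to study $\omega$ (Lemma~\ref{lem:flatten}), and we bound $\omega$ from above (Lemmas~\ref{lem:fan} and~\ref{lem:count}). We then introduce a product of $2$-trees whose narrow drawings split into a left and a right half (Lemma~\ref{lem:anchor}). The product gives both the existence of $c$ (Lemma~\ref{lem:product}) and the lower bound (Lemma~\ref{lem:four}).

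\begin{lemma}\label{lem:flatten}
Let $L\ge2$ be an integer and $K$ a $2$-tree with $\omega(K)\ge L$. There is a $2$-tree $G$ with $\rho(G)\ge L-1$ and $O(L^3|K|)$ vertices, whose depth exceeds that of $K$ by $2$.
\end{lemma}

\begin{proof}
Give a root $pq$ exactly $7L^3+1$ apexes $z_i$, and glue $K^+$ to each edge $pz_i$. Suppose that this graph has a drawing with all edge lengths in $[1,L-1]$. By Lemma~\ref{lem:cage}, each $pz_i$ is a side of a triangle $\Delta_i$ containing a copy of $K$.

Any two of these triangles share only the vertex $p$. If their interiors meet, then one contains the other, and hence contains $q$. A triangle $\Delta_i$ that contains $q$ contains all the others, so there is at most one such triangle. Thus $7L^3$ of the triangles have disjoint interiors. They lie within distance $L$ of $p$, so one of them has area at most $\pi/(7L)$. Its height over its longest side is less than $1/L$.

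Rotate the drawing to make that side horizontal. The copy of $K$ in the triangle then has width at most $L-1$, and its edges have extent at least $\sqrt{1-L^{-2}}>1-1/L$. Scaling gives a flat drawing of $K$ of width less than $L$, a contradiction. \qed
\end{proof}

We turn to the upper bound. Let $L\ge1$ be an integer. A $2$-tree with root $uv$ is \emph{$L$-drawable} if, for every triangle $\TRI UVZ$ with $\|UV\|>L$, it has a flat drawing with $u$ at $U$, $v$ at $V$, and all other vertices inside the triangle. Such a $2$-tree has $\omega\le L$. A vertex $w$ is \emph{$L$-hard} if $B_w$ is not $L$-drawable.

On either side of an edge of a drawing there is an empty thin triangle based on that edge. So an $L$-drawable $2$-tree can always be added along an edge of extent greater than $L$, arbitrarily close to that edge. In particular, $G_e$ is $L$-drawable if no apex of $e$ is $L$-hard.

The \emph{fan} $F_w$ is the set of descendants of $w$ adjacent to $w$. If $t\in F_w$, then $w$ is an end of the base of $t$. By induction, every vertex strictly between $w$ and $t$ in the descendant order also belongs to $F_w$.

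In the next lemma one chain of branches keeps the full width, and the other branches lose one unit. Keeping the three colors near three fixed points comes from the drawings of linear $2$-trees in~\cite{BF}. Exempting one large component from the loss is the principle of~\cite{SET}, which builds on Biedl~\cite{Biedl}. Our gain comes from choosing, at each vertex, the color for which one exemption suffices.

\begin{lemma}\label{lem:fan}
Let $L\ge2$, and let $w$ have base $uv$. Suppose that
\begin{itemize}
\item[a)] no proper descendant of $w$ with the color of $w$ is $L$-hard, and
\item[b)] the $(L-1)$-hard vertices of $F_w$ with the color of $u$ are pairwise comparable.
\end{itemize}
Then $w$ is not $L$-hard.
\end{lemma}

\begin{proof}
Call the vertices in b) \emph{marked}. Call a vertex \emph{left} or \emph{right} if it has the color of $u$ or of $v$, respectively. A triangle $\TRI PWQ$ is \emph{admissible} if $x(W)-x(P)>1$ and $x(Q)-x(W)>L-1$.

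We claim the following for every $y\in F_w\cup\{u,v\}$ and every admissible $\TRI PWQ$. The graph $G_{wy}$ has a flat drawing with $w$ at $W$, with $y$ at $P$ if $y$ is left and at $Q$ if $y$ is right, and with all other vertices inside the triangle.

We use induction on $|G_{wy}|$, and we may assume that $wy$ has an apex. By b), there is an apex $t^*$ of $wy$ such that no other apex of $wy$ has a marked descendant. By a), $G_{yt}$ is $L$-drawable for every apex $t$ of $wy$.

\begin{itemize}
\item Suppose that $y$ is right. The apexes of $wy$ are left, so those other than $t^*$ are not $(L-1)$-hard. Place $t^*$ at an interior point $P'$ so close to $P$ that $\TRI P'WQ$ is admissible, and draw $G_{wt^*}$ in this triangle by induction. Then add $G_{yt^*}$ along $P'Q$, and add the branches of the other apexes along $WQ$.

\item Suppose that $y$ is left. For an apex $t\ne t^*$ of $wy$, the apexes of $wt$ are left and unmarked, so $G_{wt}$ is $(L-1)$-drawable. Place the apexes $t$ of $wy$ at interior points near $Q$, so that the triangles $\TRI PWt$ are admissible and nested, with $t^*$ innermost. Draw $G_{wt^*}$ in the innermost triangle by induction. Then add $G_{wt}$ along $Wt$ for each $t\ne t^*$, and add $G_{yt}$ along $Pt$ for each $t$.
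\end{itemize}
This proves the claim.

Now let $\TRI UVZ$ be given with $\|UV\|>L$. By reflection, assume $x(U)<x(V)$. Choose an interior point $Q$ with $x(Q)-x(U)>L$. Then choose $W$ inside $\TRI UQV$ with $x(W)$ slightly larger than $x(U)+1$. The triangles $\TRI UWQ$ and $\TRI UWV$ are admissible and have disjoint interiors. Draw $G_{wu}$ in the first and $G_{wv}$ in the second. \qed
\end{proof}

\begin{lemma}\label{lem:count}
Every $L$-hard vertex has size at least $\beta^{L-1}$. Consequently, every $n$-vertex $2$-tree $G$ has $\omega(G)\le\log_\beta n+2$.
\end{lemma}

\begin{proof}
We prove two statements together by induction on $L$.
\begin{itemize}
\item[(i)] An $L$-hard vertex has size at least $\beta^{L-1}$.
\item[(ii)] A vertex with $L$-hard descendants of two colors has size at least $\beta^L/2$.
\end{itemize}
Both hold for $L=1$, so let $L\ge2$. Call $w$ \emph{critical} if, in each of the two colors other than its own, $F_w$ contains two incomparable $(L-1)$-hard vertices. Every $L$-hard vertex has a critical descendant of its own color. Indeed, take an $L$-hard descendant of that color with the smallest size. It satisfies a) of Lemma~\ref{lem:fan}, so it violates b) for both ends of its base.

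For (i), it suffices to bound the size of a critical vertex. Let $\{s_1,s_2\}$ and $\{t_1,t_2\}$ be its two pairs. If three of these four vertices are pairwise incomparable, the size is at least $3\beta^{L-2}\ge\beta^{L-1}$. Suppose that no three are. If $s_1$ were comparable to both $t_1$ and $t_2$, then both would descend from $s_1$, and $s_2,t_1,t_2$ would be pairwise incomparable. By symmetry, each of the four vertices is comparable to exactly one member of the other pair. We may thus assume that the only comparable pairs are $\{s_1,t_1\}$ and $\{s_2,t_2\}$. The upper vertices of these two pairs are incomparable, and (ii) for $L-1$ applies to each of them. The size is again at least $\beta^{L-1}$.

For (ii), take critical descendants $p$ and $q$ of different colors. If they are incomparable, the size is at least $2\beta^{L-1}\ge\beta^L/2$. So assume that $q$ descends from $p$. Let $t_1,t_2$ be the pair in $F_p$ with the color of $q$. If one of them is incomparable to $q$, the size is at least
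\[
\beta^{L-1}+\beta^{L-2}=\beta^L/2 .
\]
Otherwise both are proper descendants of $q$. Let $s_1,s_2$ be the pair in $F_q$ with the color of $p$. If $t_i$ descended from $s_j$, then $s_j$ would lie between $p$ and $t_i$. It would then belong to $F_p$, which its color forbids. Likewise, if $s_j$ descended from $t_i$, then $t_i$ would belong to $F_q$, which its color forbids. So the four vertices are pairwise incomparable, and the size is at least $4\beta^{L-2}\ge\beta^L/2$.

Finally, for $L=\lfloor\log_\beta n\rfloor+2$ we have $\beta^{L-1}>n$. No vertex of $G$ is $L$-hard, so $G$ is $L$-drawable. \qed
\end{proof}

We now define the product. Let $K^{++}$ consist of a root with seven apexes and a copy of $K^+$ glued to each of their fourteen side edges. For $2$-trees $H$ and $K$, let $H*K$ be obtained by gluing a copy of $K^{++}$ to every edge of $H$. Each copy adds $7+42(|K|-1)$ vertices, and $H$ has fewer than $2|H|$ edges. Hence
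\begin{equation}\label{eq:size}
|H*K|\le84\,|H|\,|K| .
\end{equation}
Fix a number $\ell$ with $1\le\ell\le\omega(K)$, and call an edge \emph{long} if its extent is at least $\ell$. In a flat drawing, a triangle that contains a copy of $K$ has width at least $\ell$.

\begin{lemma}\label{lem:anchor}
In a flat drawing of $K^{++}$, the root is long or has an apex whose two side edges are long.
\end{lemma}

\begin{proof}
Let the root be $pq$ with $x(p)<x(q)$, and take nested apexes $z_1,\dots,z_4$. For $i\le3$, the triangle $\TRI pqz_i$ contains $z_4$, and with it a copy of $K$. So if $x(p)\le x(z_i)\le x(q)$ for some $i\le3$, then $pq$ is long.

Otherwise, by nesting, $z_1,z_2,z_3$ are all to the left of $p$ or all to the right of $q$. Assume the latter. By Lemma~\ref{lem:cage}, $qz_2$ has an apex $t$ such that $\TRI qz_2t$ contains a copy of $K$. Both $z_2$ and, by Lemma~\ref{lem:sandwich}, $t$ have abscissae between $x(q)$ and $x(z_1)$. Hence $\|pz_1\|>\|qz_1\|\ge\ell$. \qed
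\end{proof}

Consider a flat drawing of $H*K$ in a strip $0\le x\le\eta$ with $\eta<2\ell$, and call the line $x=\eta/2$ the \emph{axis}. A long edge has one end in $x\le\eta-\ell$ and the other in $x\ge\ell$, so it crosses the axis. By Lemma~\ref{lem:anchor}, an edge of $H$ that is not long has an \emph{anchor}: an apex, in its copy of $K^{++}$, joined to both of its ends by long edges. Both ends then lie on one side of the axis, and the anchor lies on the other. Thus no vertex of $H$ is on the axis, and \emph{an edge of $H$ is long if and only if it crosses the axis}.

The next lemma pushes the two halves together. It needs a known fact. Let $D$ be a planar $st$-graph, that is, an acyclic plane digraph with a single source and a single sink, both on the outer face. Let $\xi$ be an injective real function on its vertices that increases along every arc. Then $D$ has a planar straight-line drawing in which each vertex $v$ has abscissa $\xi(v)$. Indeed, $D$ has such a drawing with $x$-monotone curves as edges, obtained by adding the faces from bottom to top (see~\cite[Chapter~4]{DETT}). By a theorem of Pach and T\'oth~\cite{PT}, such a drawing can be straightened without changing the abscissae.

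\begin{lemma}\label{lem:product}
$\omega(H*K)\ge\min\{2\ell,\ \ell+\omega(H)-1\}$.
\end{lemma}

\begin{proof}
Take a flat drawing of $H*K$ in the strip $0\le x\le\eta$ with $\eta<2\ell$. Let $H'$ consist of $H$ and the anchors with their side edges, and direct all edges from left to right. Every vertex of $H'$ is incident with a long edge. Hence all sources of $H'$ are to the left of the axis and all sinks are to the right.

Add a point $s$ to the left of the strip and a point $t$ to its right, and extend the drawing of $H'$ to a triangulation of the resulting point set. In the triangulation, every vertex other than $t$ has an edge going strictly to the right, and every vertex other than $s$ has one going strictly to the left. Add to $H'$ one edge of the first kind at each sink, and one of the second kind at each source. We obtain a planar $st$-graph $D$ in which every edge crossing the axis is long.

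Put $\xi(v)=x(v)$ to the left of the axis and $\xi(v)=x(v)-\ell+1$ to the right. Then $\xi$ increases along every arc of $D$, and it increases by at least $1$ along every edge of $H$. On $H$ it takes values in $[0,\eta-\ell+1]$. Perturb $\xi$ to make it injective, apply the fact above, and rescale. As the perturbation can be arbitrarily small, $\omega(H)\le\eta-\ell+1$. \qed
\end{proof}

For the lower bound, let $T_1$ be a triangle rooted at one of its edges. Let $T_{j+1}$ be such a triangle with two copies of $T_j$ glued to each of its two side edges. Let $H_k$ consist of a root with three apexes and six copies of $T_k$ glued to each of these seven edges. Since $T_k$ has $(4^k-1)/3$ vertices outside its root, $|H_k|\le14\cdot4^k$.

\begin{lemma}\label{lem:four}
$\omega(H_k*K)\ge\min\{2\ell,\ \ell+k\}$.
\end{lemma}

\begin{proof}
Take a flat drawing of $H_k*K$ in the strip $0\le x\le\eta$ with $\eta<2\ell$. We show that some edge has extent at least $\ell+k$.

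Let $B$ be one of the copies of $T_j$ arising in the construction of $H_k$, and suppose that its root $pq$ is long. Let $\hat B$ be the corresponding branch of $H_k*K$. It consists of $B$ and the copies of $K^{++}$ on the non-root edges of $B$. We say that $B$ is \emph{exposed} if neither $p$ nor $q$ is inside a triangle of $\hat B$. We say that $B$ \emph{turns} at $p$ if it has an edge leading from $p$ away from the axis, and similarly for $q$. Finally, $B$ is \emph{good} if it is exposed and turns at neither end.

An edge of $H_k$ leading from a vertex $y$ away from the axis is not long. With its anchor it spans a triangle in which $y$ has the middle abscissa. We call this triangle a \emph{hook} at $y$. The angle of a hook at $y$ contains one of the two vertical directions. Two triangles whose interiors meet and whose boundaries share only one point are nested. Therefore:
\begin{itemize}
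\item[($*$)] Among three hooks at $y$ that pairwise share only $y$, one contains another.
\end{itemize}

\emph{Some copy of $T_k$ is good.} Two of the three apexes used to define $H_k$ are nested. The outer triangle contains a copy of $K$ attached to the inner apex, so it has a long side $pq$. Consider the six copies of $T_k$ on $pq$.

Suppose that a triangle of $\hat B$ has $p$ or $q$ inside. By connectivity, it contains $\hat B'$ for every other copy $B'$. If this happened for two copies, two distinct triangles would contain each other. So at least five copies are exposed.

Suppose that three exposed copies turn at $p$. They give three hooks at $p$, none having $q$ as a vertex, and by ($*$) one contains another. The inner hook is joined to $q$ by a path that avoids the vertices of the outer one. So $q$ is inside the outer hook, contradicting exposedness. Thus at most two exposed copies turn at $p$, and likewise at most two turn at $q$. A good copy remains.

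\emph{The root $pq$ of a good copy $B$ of $T_j$ has extent at least $\ell+j$.} We use induction on $j$. Since $B$ does not turn, the apex $y$ of $pq$ in $B$ lies horizontally between $p$ and $q$. By symmetry, assume that it is on the same side of the axis as $p$. Then $yq$ is long and $\|pq\|\ge\|yq\|+1$. This settles $j=1$.

For $j>1$, it suffices to show that one of the two copies $C_1,C_2$ of $T_{j-1}$ on $yq$ is good. Neither turns at $q$. Both are exposed, because a triangle of $\hat C_i$ with $y$ inside would have its neighbor $p$ inside as well.

Suppose that both turn at $y$. This gives two hooks at $y$, and the edge $yp$ gives a third. The three hooks belong to $\hat B$, pairwise share only $y$, and do not have $q$ as a vertex. By ($*$), one contains another. The inner one is joined to $q$ by a path that avoids the vertices of the outer one: either the edge $pq$, or a path through the non-root vertices of $\hat C_i$. So $q$ is inside a triangle of $\hat B$, a contradiction. \qed
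\end{proof}

\begin{corollary}\label{cor:KL}
For every integer $L\ge1$ there is a $2$-tree $K_L$ with $\omega(K_L)\ge L$, at most $4^L(2L)^{O(1)}$ vertices, and depth at most $L+3\lceil\log_2L\rceil$.
\end{corollary}

\begin{proof}
Let $K_1$ be an edge. For $L\ge2$, put $\ell=\lceil L/2\rceil$, $k=\lfloor L/2\rfloor$ and $K_L=H_k*K_\ell$. Lemma~\ref{lem:four} gives $\omega(K_L)\ge L$. By~\eqref{eq:size}, this step multiplies the number of vertices by at most $84\cdot14\cdot4^k$. It adds $k+3$ to the depth. The recursion has $\lceil\log_2L\rceil$ steps, and the values of $k$ sum to $L-1$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Lemma~\ref{lem:count} gives $R(n)\le\log_\beta n+2$. Corollary~\ref{cor:KL} and Lemma~\ref{lem:flatten} give $2$-trees of ratio at least $L-1$ on $4^LL^{O(1)}$ vertices. Hence $R(n)\ge\frac12\log_2n-O(\log\log n)$.

Let $N(L)$ be the least number of vertices of a $2$-tree with $\omega\ge L$, and put $g(i)=\log_2\bigl(84\,N(i+1)\bigr)$. For $i\ge j\ge0$, apply Lemma~\ref{lem:product} with $\ell=i+1$ to smallest $2$-trees $K$ and $H$ with $\omega(K)\ge i+1$ and $\omega(H)\ge j+1$. We get $\omega(H*K)\ge i+j+1$, so~\eqref{eq:size} yields
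\[
g(i+j)\le g(i)+g(j).
\]
By Fekete's subadditivity lemma, $g(i)/i$ converges to its infimum $\alpha$. Lemma~\ref{lem:count} and Corollary~\ref{cor:KL} show that $\log_2\beta\le\alpha\le2$. Put $c=1/\alpha$.

Let $G$ be an $n$-vertex $2$-tree and $i=\lfloor\omega(G)\rfloor-1$. Then $\log_2(84n)\ge g(i)\ge\alpha i$, so
\[
\rho(G)\le\omega(G)<i+2\le c\log_2(84n)+2<c\log_2n+7 .
\]
Conversely, Lemma~\ref{lem:flatten} gives $2$-trees of ratio at least $L-1$ on $O(L^3N(L))=2^{(\alpha+o(1))L}$ vertices. Hence $R(n)\ge(c-o(1))\log_2n$. \qed
\end{proof}

Every graph of treewidth at most $2$ with at least one edge is a spanning subgraph of a $2$-tree. So Theorem~\ref{thm:main} holds for this class too, with the same $c$. In terms of depth, the same lemmas give the exact leading term, where~\cite{BFL} gives the lower bound $d/4-O(\log d)$.

\begin{corollary}\label{cor:depth}
The supremum of $\rho$ over the $2$-trees of depth at most $d$ lies between $d-O(\log d)$ and $d+1$.
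\end{corollary}

\begin{proof}
The lower bound follows from Corollary~\ref{cor:KL} and Lemma~\ref{lem:flatten}. For the upper bound, we show by induction on $j\ge1$ that a vertex whose branch has depth at most $j$ is not $(j+1)$-hard. Its proper descendants, if there are any, are not $j$-hard by induction, and hence not $(j+1)$-hard. So Lemma~\ref{lem:fan} applies with $L=j+1$. \qed
\end{proof}

\section{Local edge-length ratio of $2$-trees}\label{se:local}

The \emph{local edge-length ratio} of a drawing is the largest ratio between the lengths of two edges with a common end. Its infimum over the drawings of $G$ is denoted by $\rho_l(G)$. By~\cite[Theorem~2]{BFL}, every $2$-tree has $\rho_l(G)\le4$.

\begin{theorem}\label{thm:local}
For every $r<4$ there is a $2$-tree $G$ with $\rho_l(G)\ge r$. Hence the supremum of $\rho_l$ over all $2$-trees is exactly $4$.
\end{theorem}

We give each edge very many apexes and pass to a limit of the drawings. In the limit we find a sequence of edges that become ever shorter in comparison with their neighbors.

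Fix $r$ with $1<r<4$, and put
\[
\gamma=\min\Bigl\{\frac1{r^2},\ \frac2{\sqrt r}-1\Bigr\}>0,\qquad h=\lceil1/\gamma\rceil,\qquad d=2h+2 .
\]
Let $J_m$ be the $2$-tree of depth $d$ in which every edge of generation less than $d$ has $m$ apexes. Assume, for a contradiction, that every $J_m$ has a drawing of local ratio at most $r$. Normalize each drawing so that the root has length $1$ and has an end at the origin. Then all edge lengths lie in $[r^{-d},r^d]$, and all the drawings lie in one disk.

From now on a \emph{vertex} $v$ means a sequence of vertices, one from each drawing, and similarly for edges. We consider only finitely many of them. Passing to subsequences, we may therefore assume that $v$ converges to a point, denoted by the capital letter $V$. We may also assume that the length of the longest edge at $v$ converges to a number $\mu(v)$. Every edge $uv$ then satisfies $U\ne V$ and
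\begin{equation}\label{eq:mu}
\mu(v)/r\le|UV|\le\mu(v).
\end{equation}

As $m\to\infty$, the pigeonhole principle gives every edge $pq$ of generation less than $d$ three nested apexes with a common limit. We call them a \emph{cluster} of $pq$. The edge $pq$ is \emph{pinched} if it has a cluster whose limit lies in the open segment $PQ$.

\begin{lemma}\label{lem:pinch}
Let $pq$ have generation at most $d-2$, and let $z_1,z_2,z_3$ be a cluster of $pq$ with limit $Z$. If $Z$ is not in the open segment $PQ$, then $qz_2$ is pinched.
\end{lemma}

\begin{proof}
Let $T$ be the limit of a cluster of $qz_2$. The angle $\angle z_1qz_3$ shrinks to the ray from $Q$ through $Z$. By Lemma~\ref{lem:sandwich}, $T$ lies on this ray and in the convex hull of $P,Q,Z$. By the assumption on $Z$, these two sets meet exactly in the segment $QZ$. Finally, $T\ne Q$ and $T\ne Z$, because adjacent vertices have distinct limits. \qed
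\end{proof}

For an edge $uv$ put $\sigma(u,v)=|UV|/\mu(v)$. By~\eqref{eq:mu}, this number lies in $[1/r,1]$.

\begin{lemma}\label{lem:descent}
If $uv$ is pinched and has generation $g\le d-3$, then some pinched edge $u'v'$ of generation at most $g+2$ satisfies $\sigma(u',v')\le\sigma(u,v)-\gamma$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(u,v)$. Let $w_1,w,w_3$ be a cluster of $uv$ whose limit $W$ lies in the open segment $UV$. Let $z_1,z,z_3$ be a cluster of $vw$, with limit $Z$. These three vertices lie inside $\TRI uvw_1$, so $Z$ lies on the segment $UV$. It differs from $V$ and $W$.

\begin{itemize}
\item[a)] Suppose that $Z$ is between $V$ and $W$. Then $wv$ is pinched. The edges $uw$ and $uv$ are adjacent, so $|UW|\ge|UV|/r$. Hence
\[
\sigma(w,v)\le\sigma-\sigma/r\le\sigma-1/r^2 .
\]

\item[b)] Suppose that $W$ is between $V$ and $Z$. Then $wz$ is pinched by Lemma~\ref{lem:pinch}. By~\eqref{eq:mu}, we have $\mu(z)\ge|VZ|$ and $|VW|\ge\mu(v)/r$. Since also $|VZ|\le|UV|$,
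\[
\sigma(w,z)\le\frac{|WZ|}{|VZ|}=1-\frac{|VW|}{|VZ|}\le1-\frac1{r\sigma}\le\sigma-\Bigl(\frac2{\sqrt r}-1\Bigr).
\]
The last step is the inequality $\sigma+\frac1{r\sigma}\ge\frac2{\sqrt r}$. \qed
\end{itemize}
\end{proof}

\begin{proof}[of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:pinch}, the root or an edge of generation $1$ is pinched. Starting there, apply Lemma~\ref{lem:descent} $h$ times. This is possible because the generation before the last application is at most $2h-1=d-3$. We reach an edge with $\sigma\le1-h\gamma\le0$, contradicting $\sigma\ge1/r$. So some $J_m$ has no drawing of local ratio at most $r$. \qed
\end{proof}

\section{Conclusions and Open Problems}\label{se:open}

The worst-case local edge-length ratio of $2$-trees is now known exactly, and the worst-case edge-length ratio is known asymptotically as a function of the depth. As a function of the number of vertices, it has a leading constant, which we have located only within a factor of $1.38$. Three questions remain.

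\begin{enumerate}
\item What is the value of $c$? We do not know whether either end of the interval $[\frac12,1/\log_2\beta]$ is attained. Lemma~\ref{lem:fan} places vertices only near the ends of the available strip or one unit away from an end. Lemma~\ref{lem:four} makes no use of the space occupied by neighboring branches. There may be room in both.

\item Is $R(n)-c\log_2n$ bounded? Theorem~\ref{thm:main} bounds it from above. Similarly, can the term $O(\log d)$ in Corollary~\ref{cor:depth} be replaced by a constant?

\item The proof of Theorem~\ref{thm:local} uses compactness and gives no bound on the number of vertices. How fast does the largest local ratio of an $n$-vertex $2$-tree approach $4$?
\end{enumerate}

\begin{thebibliography}{11}

\bibitem{Bekos}
Bekos, M.A., Da Lozzo, G., Frati, F., Gupta, S., Kindermann, P., Liotta, G., Rutter, I., Tollis, I.G.: Weakly leveled planarity with bounded span. Theor. Comput. Sci. \textbf{1069}, 115811 (2026)

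\bibitem{Biedl}
Biedl, T.: Small drawings of outerplanar graphs, series-parallel graphs, and other planar graphs. Discrete Comput. Geom. \textbf{45}, 141--160 (2011)

\bibitem{BFL}
Bla\v{z}ej, V., Fiala, J., Liotta, G.: On the edge-length ratio of $2$-trees. arXiv:1909.11152. Journal version: On edge-length ratios of partial $2$-trees. Int. J. Comput. Geom. Appl. \textbf{31}, 141--162 (2021)

\bibitem{BF}
Borrazzo, M., Frati, F.: On the planar edge-length ratio of planar graphs. J. Comput. Geom. \textbf{11}(1), 137--155 (2020)

\bibitem{DETT}
Di Battista, G., Eades, P., Tamassia, R., Tollis, I.G.: Graph Drawing: Algorithms for the Visualization of Graphs. Prentice-Hall (1999)

\bibitem{DDLMMW}
Di Giacomo, E., Didimo, W., Liotta, G., Meijer, H., Montecchiani, F., Wismath, S.: New bounds on the local and global edge-length ratio of planar graphs. arXiv:2311.14634 (2023)

\bibitem{EW}
Eades, P., Wormald, N.C.: Fixed edge-length graph drawing is NP-hard. Discrete Appl. Math. \textbf{28}(2), 111--134 (1990)

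\bibitem{HKKR}
Hoffmann, M., van Kreveld, M., Kusters, V., Rote, G.: Quality ratios of measures for graph drawing styles. In: Proc. 26th Canadian Conference on Computational Geometry (2014)

\bibitem{LLL}
Lazard, S., Lenhart, W.J., Liotta, G.: On the edge-length ratio of outerplanar graphs. Theor. Comput. Sci. \textbf{770}, 88--94 (2019)

\bibitem{PT}
Pach, J., T\'oth, G.: Monotone drawings of planar graphs. J. Graph Theory \textbf{46}(1), 39--47 (2004). Revised version: arXiv:1101.0967, Theorem~2

\bibitem{SET}
Sabaei, Z., Emami, F., Tousinejad, Y.: Logarithmic edge-length ratios for planar drawings of $2$-trees. arXiv:2610.28030 (2026)

\end{thebibliography}

\end{document}
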